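\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{hyperref}
\usepackage[margin=1.3in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\renewcommand{\rho}{\varrho}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}_{0,0}(X,e)}
\newcommand{\0}{\mathbf{0}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\x}{\mathbf{x}}

\begin{document}

\title[Non-free rational curves and linear algebra]{Non-free rational curves on smooth hypersurfaces and linear algebra}
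\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Browning--Sawin bound for the dimension of the locus of non-free rational curves on a smooth hypersurface. The circle method is replaced by a single dimension count, which gives a stronger bound. The same count yields their theorems on the irreducibility and the singular locus of the moduli space of rational curves, with a number of variables that is quadratic in the degree.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix an integer $d\geq 3$, a field $K$ of characteristic $0$ or greater than $d$, and a smooth degree $d$ hypersurface $X\subset\PP^{n-1}$ over $K$. For $e\geq 1$, let $\M$ be the moduli stack of degree $e$ maps $\PP^1\to X$ up to reparameterisation. Browning and Sawin \cite{BS} used the circle method over $\mathbb{F}_q(T)$ to prove three theorems about its geometry, the principal one being a bound for the locus of curves that are not free. Our aim is to prove all three by linear algebra and elementary dimension theory.

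Riedl and Yang \cite{RY} showed that $\M$ has the expected dimension $(n-d)e+n-5$ when $X$ is general and $n\geq d+3$. For arbitrary smooth $X$, irreducibility and the expected dimension were obtained by Browning and Vishe \cite{BV} for $n>(5d-4)2^{d-1}$, and in \cite[Thm.~1.1]{BS} for $n>(2d-1)2^{d-1}$. Both ranges are contained in that of the following result.

\begin{theorem}\label{t:irr}
If $n\geq 2d(2d-3)$, then $\M$ is irreducible, normal and locally a complete intersection, of dimension $(n-d)e+n-5$.
\end{theorem}

We claim no priority for a quadratic range here. Mishra \cite{Mishra} reports that forthcoming work of Hase-Liu, based on \cite{HL}, gives irreducibility and the expected dimension in such a range, for maps from any projective source. For lines over $\mathbb{C}$, linear ranges are due to Beheshti and Riedl \cite{BR} and to Yu \cite{Yu}.

For an integer $r\geq 1$, put
$$
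\ell(r)=\max\left(1,\left\lfloor\frac{r}{d-1}\right\rfloor\right).
$$
Since a normal space is reduced, Theorem \ref{t:irr} and the next result together contain \cite[Thm.~1.2]{BS}.

\begin{theorem}\label{t:sing}
If $n\geq 2d(2d-3)$, then the singular locus of $\M$ has codimension at least $n\ell(e+1)-2de-1$. When $n>3(d-1)2^{d-1}$, this number is at least
$$
\left(\frac{n}{2^{d-2}}-6(d-1)\right)\left(1+\left\lfloor\frac{e+1}{d-1}\right\rfloor\right).
$$
\end{theorem}

The main theorem concerns the following notion, for which see \cite[Def.~4.5]{Debarre}.

\begin{defi}
For $\rho\in\ZZ$, a map $c:\PP^1\to X$ is \emph{$\rho$-free} when the bundle $c^*\cT_X\otimes\cO_{\PP^1}(-\rho)$ is generated by its global sections. The maps of degree $e$ without this property form a closed subset $Z_\rho$ of $\M$.
\end{defi}

\begin{theorem}\label{t:main}
For every integer $\rho<e$ we have
\begin{equation}\label{eq:new}
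\dim Z_\rho\leq (n-d)e+n-5-\big(n\ell(e-\rho)-2de+\rho\big).
\end{equation}
In particular, if $n>3(d-1)2^{d-1}$, $\rho\geq-1$ and $e\geq 2(\rho+1)$, then
\begin{equation}\label{eq:BS}
\begin{split}
\dim Z_\rho\leq{}&(n-d)e+n-5+2(d-1)\left\lfloor\frac{\rho+1}{2}\right\rfloor\\
&-\left(\frac{n}{2^{d-2}}-6(d-1)\right)
\left(1+\left\lfloor\frac{e-\rho}{d-1}\right\rfloor-\left\lfloor\frac{\rho+1}{2}\right\rfloor\right).
\end{split}
\end{equation}
\end{theorem}

The bound \eqref{eq:BS} is \cite[Thm.~1.5]{BS}, where the slightly stronger hypothesis $e\geq(\rho+1)(2+\frac{1}{d-2})$ is imposed. The proof given there, which is the only earlier one known to us, uses an evaluation of major arcs, two forms of Weyl differencing, a shrinking lemma from the geometry of numbers, the Lang--Weil estimates and spreading out. None of these is needed below. Browning and Sawin also apply their analytic estimates to a counting problem of Peyre over a fixed finite field \cite[Thm.~1.6]{BS}. We do not treat that application.

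\medskip

Here is the plan. Let $f$ be a form defining $X$, and represent a curve by a vector $\g$ of polynomials. In \S\ref{s:bundles} we show, following \cite[\S 3]{BS}, that if the curve is not $\rho$-free then some non-zero linear functional $\beta$ kills $\h\cdot\nabla f(\g)$ for all $\h$ of degree less than $e-\rho$. We then discard the equation $f(\g)=0$ and fix $\beta$. The remaining condition says that the entries of $\nabla f(\g)$ lie in a certain space of polynomials $V_\beta$, and in \S\ref{s:deg} we find that this space has codimension $e-\rho$. In \S\ref{s:nondeg} we show that many multiples of $d-1$ fail to be degrees of elements of $V_\beta$. Since $\deg\nabla f(\g)=(d-1)\deg\g$, this produces a large linear space containing no non-zero solution $\g$. The solutions therefore have large codimension, and letting $\beta$ vary gives \eqref{eq:new}.

The closest antecedent of \S\ref{s:nondeg} is the work of Hase-Liu \cite{HL} on Birch's theorem over function fields, which builds on an approach of Pugin and Sawin. For $\rho=-1$ the same solution sets appear there, as singular loci attached to exponential sums. We owe to \cite[Lemma 9 and Prop.~10]{HL} the idea of showing that the pivots of a Hankel matrix form two intervals and then selecting those divisible by $d-1$. (Hase-Liu credits Sawin with suggesting the use of the distribution of pivots.) Our treatment is independent of those results and is shorter in two ways. One multiplication by $T$ replaces the Gaussian elimination, and a linear section replaces the weighted degeneration of the Jacobian ideal. It also gives codimension $n\ell(r)$ for a matrix of full rank $r$, in place of $n(\lfloor r/(d-1)\rfloor-1)$. The latter says nothing when $r<2(d-1)$, a range that is needed for \eqref{eq:BS}. Bounding a cone by means of a linear section is an old device, used for instance by Birch \cite{Birch}.

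\section{Vector bundles and multiplication maps}\label{s:bundles}

It suffices to prove the theorems over an algebraic closure of $K$, so we take $K$ to be algebraically closed. The empty set has dimension $-\infty$. Write $P_m\subset K[T]$ for the space of polynomials of degree at most $m$. The degree of a vector of polynomials is the largest degree of an entry.

As $X$ is smooth and $d\neq 0$ in $K$, Euler's identity shows that
\begin{equation}\label{eq:smooth}
\nabla f(\x)\neq\0\quad\text{for all non-zero $\x\in K^n$}.
\end{equation}
Applying this to the leading coefficient of $\g$, we obtain
\begin{equation}\label{eq:degree}
\deg\nabla f(\g)=(d-1)\deg\g\quad\text{for all non-zero $\g\in K[T]^n$}.
\end{equation}
Put $N=(d-1)e$. Call $\g\in P_e^n$ \emph{primitive} if $\deg\g=e$ and $\g(t)\neq\0$ for all $t\in K$. In this case $\nabla f(\g)$ has degree $N$ and vanishes at no $t\in K$.

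Let $C_e$ be the subscheme of the affine space $P_e^n$ cut out by the $de+1$ coefficients of $f(\g)$, and let $C_e^\circ$ be its open subscheme of primitive vectors. The scheme of degree $e$ maps $\PP^1\to X$ is the quotient of $C_e^\circ$ by scalars, and $\M$ is the stack quotient of this scheme by $\mathrm{PGL}_2$. Hence
\begin{equation}\label{eq:pi}
\pi:C_e^\circ\longrightarrow\M
\end{equation}
is smooth and surjective, of relative dimension $4$.

For $r\geq 1$ and $\g\in P_e^n$, consider the linear map
$$
L_{\g}:P_{r-1}^n\longrightarrow P_{N+r-1},\qquad \h\longmapsto\h\cdot\nabla f(\g).
$$
Let $Y_{e,r}$ be the locally closed set of primitive $\g\in P_e^n$ for which $L_\g$ is not surjective. We do not require $f(\g)=0$ in this definition.

\begin{lemma}\label{l:free}
If $r=e-\rho\geq 1$, then $\pi^{-1}(Z_\rho)\subseteq Y_{e,r}$.
\end{lemma}

\begin{proof}
Suppose that $\g\in C_e^\circ$ defines the map $c$ and that $L_\g$ is surjective. Since $\g$ is primitive, there is an exact sequence of vector bundles
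$$
0\longrightarrow\cE\longrightarrow\cO_{\PP^1}(e)^n\xrightarrow{\ \nabla f(\g)\ }\cO_{\PP^1}(de)\longrightarrow 0,
$$
and the Euler sequence exhibits $c^*\cT_X$ as a quotient of $\cE$. Twist by $\cO_{\PP^1}(-1-\rho)$ and take cohomology. As $H^1(\cO_{\PP^1}(r-1))=0$, we get
$$
H^1(\cE(-1-\rho))\cong\operatorname{coker}L_\g=0.
$$
Thus $\cE$ is a direct sum of line bundles of degree at least $\rho$. So $\cE(-\rho)$ is globally generated, as is its quotient $c^*\cT_X\otimes\cO_{\PP^1}(-\rho)$.
\end{proof}

All three theorems will follow from one estimate.

\begin{prop}\label{p:key}
For all $e,r\geq 1$ we have
$$
\dim Y_{e,r}\leq n(e+1)-n\ell(r)+(d-1)e+r-1.
$$
\end{prop}

\section{The dimension count: degenerate functionals}\label{s:deg}

Fix $e,r\geq 1$. To a linear functional $\beta:P_{N+r-1}\to K$ we attach the sets
\begin{align*}
V_\beta&=\{p\in P_N:\beta(hp)=0\text{ for all }h\in P_{r-1}\},\\
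W_\beta&=\{\g\in P_e^n:\text{every entry of $\nabla f(\g)$ lies in $V_\beta$}\}.
\end{align*}
Then $W_\beta$ is a closed cone, and $\g\in W_\beta$ exactly when $\beta$ kills the image of $L_\g$. The subspace $V_\beta$ has codimension at most $r$ in $P_N$. We call $\beta$ \emph{degenerate} if the codimension is less than $r$, or equivalently if $\beta(hP_N)=0$ for some non-zero $h\in P_{r-1}$. These functionals play the part of the major arcs in \cite{BS}. Here they contribute nothing.

\begin{lemma}\label{l:deg}
If $\beta$ is degenerate and $W_\beta$ contains a primitive vector, then $\beta=0$.
\end{lemma}

\begin{proof}
Let $\g\in W_\beta$ be primitive and let $h\in P_{r-1}$ be non-zero with $\beta(hP_N)=0$. A general $K$-linear combination $p$ of the entries of $\nabla f(\g)$ has degree $N$ and vanishes at no root of $h$. Since $h$ is invertible modulo $p$, any $u\in P_{N+r-1}$ can be written as $u=ha+pb$, with $a,b\in K[T]$ and $\deg a<N$. Comparing degrees gives $b\in P_{r-1}$. Now $\beta(ha)=0$ by the choice of $h$, and $\beta(pb)=0$ because $p\in V_\beta$. Hence $\beta(u)=0$.
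\end{proof}

\section{The dimension count: non-degenerate functionals}\label{s:nondeg}

\subsection{Missing degrees}

Let $\beta$ be non-degenerate. Call $j\in\{0,\dots,N\}$ a \emph{gap} if no element of $V_\beta$ has degree $j$. The number of distinct degrees of non-zero elements of $V_\beta$ equals its dimension, so there are exactly $r$ gaps.

\begin{lemma}\label{l:gaps}
At least $\lfloor r/(d-1)\rfloor$ gaps are divisible by $d-1$.
\end{lemma}

\begin{proof}
We claim that at most one non-gap is immediately followed by a gap. Suppose instead that $p,p'\in V_\beta$ have degrees $0\leq s<s'<N$, and that $s+1$ and $s'+1$ are both gaps. Some non-zero linear combination $v$ of $p$ and $p'$ satisfies $\beta(T^rv)=0$. As $v\in V_\beta$, we then have $\beta(T^iv)=0$ for $0\leq i\leq r$, so that $Tv\in V_\beta$. But $Tv$ has degree $s+1$ or $s'+1$, a contradiction.

The gaps therefore consist of an initial run $0,\dots,a-1$ and one further run of $r-a$ consecutive integers, either of which may be empty. The number of multiples of $d-1$ among them is at least
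\[
\left\lceil\frac{a}{d-1}\right\rceil+\left\lfloor\frac{r-a}{d-1}\right\rfloor\geq\left\lfloor\frac{r}{d-1}\right\rfloor.\qedhere
\]
\end{proof}

\subsection{A linear section}

\begin{lemma}\label{l:slice}
If $\beta$ is non-degenerate, then $\dim W_\beta\leq n(e+1)-n\ell(r)$.
\end{lemma}

\begin{proof}
If two closed cones in $K^m$ meet only at the origin, their dimensions add up to at most $m$, by the projective dimension theorem \cite[Thm.~I.7.2]{Hart}. It is therefore enough to find a subspace $U\subseteq P_e$ with $\dim U\geq\ell(r)$ and $U^n\cap W_\beta=\{\0\}$.

Suppose that $r\geq d-1$. Let $U$ be spanned by the monomials $T^j$ for which $(d-1)j$ is a gap. Then $U\subseteq P_e$, and $\dim U\geq\ell(r)$ by Lemma \ref{l:gaps}. If $\g\in U^n$ is non-zero, its degree is one of these exponents $j$. By \eqref{eq:degree} some entry of $\nabla f(\g)$ has degree $(d-1)j$, and so lies outside $V_\beta$. Thus $\g\notin W_\beta$.

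Suppose that $r<d-1$, so that $\ell(r)=1$. The space $P_N$ is spanned by products of $d-1$ elements of $P_e$. Since $(d-1)!\neq 0$ in $K$, polarisation shows that it is spanned by the powers $u^{d-1}$ with $u\in P_e$. As $V_\beta\neq P_N$, we can choose $u$ with $u^{d-1}\notin V_\beta$, and we take $U=Ku$. For non-zero $\x\in K^n$ the vector $\nabla f(u\x)=u^{d-1}\nabla f(\x)$ has an entry outside $V_\beta$, by \eqref{eq:smooth}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:key}]
The non-zero functionals on $P_{N+r-1}$, taken up to scalars, form a projective space $\PP^{N+r-1}$. The set $Y_{e,r}$ is the image of
$$
I=\{(\g,[\beta])\in P_e^n\times\PP^{N+r-1}:\g\text{ is primitive and }\g\in W_\beta\}
$$
under the first projection. The fibre of $I$ over $[\beta]$ is empty if $\beta$ is degenerate, by Lemma \ref{l:deg}. Otherwise it has dimension at most $n(e+1)-n\ell(r)$, by Lemma \ref{l:slice}. Hence
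\[
\dim Y_{e,r}\leq\dim I\leq n(e+1)-n\ell(r)+N+r-1.\qedhere
\]
\end{proof}

In the deductions below we shall use the inequalities
\begin{equation}\label{eq:ell}
r\leq(d-1)\ell(r)+d-2\leq(2d-3)\ell(r),
\end{equation}
which are immediate from the definition of $\ell(r)$.

\subsection{Deduction of Theorem \ref{t:irr}}\label{s:irr}

Let $n\geq 2d(2d-3)$ and put $\delta_e=n(e+1)-de-1$. The scheme $C_e$ contains the origin and is defined by $de+1$ equations, so it is non-empty and each of its components has dimension at least $\delta_e$. We show by induction that $\dim C_e=\delta_e$. This holds for $e=0$, where $C_0$ is the affine cone over $X$.

Let $e\geq 1$. A point of $C_e$ that is not primitive either lies in $C_{e-1}$ or equals $(T-t)\g'$ with $t\in K$ and $\g'\in C_{e-1}$. Therefore
$$
\dim(C_e\setminus C_e^\circ)\leq\delta_{e-1}+1=\delta_e-(n-d-1)\leq\delta_e-2.
$$
Next, \eqref{eq:ell} gives $n\ell(e+1)\geq 2d(e+1)$. Hence Proposition \ref{p:key} with $r=e+1$ yields
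\begin{equation}\label{eq:Y}
\dim Y_{e,e+1}\leq\delta_e-\big(n\ell(e+1)-2de-1\big)\leq\delta_e-2.
\end{equation}
For this value of $r$, the map $L_\g$ is the differential at $\g$ of $f:P_e^n\to P_{de}$. By the Jacobian criterion, $C_e$ is smooth of dimension $\delta_e$ at every point of $C_e^\circ\setminus Y_{e,e+1}$. The remaining points form a set of dimension at most $\delta_e-2$, so the induction is complete.

We have also shown, for $e\geq 1$, that $C_e$ is a complete intersection which is smooth in codimension one, and that $C_e^\circ$ is dense in it. A complete intersection that is smooth in codimension one is normal, by Serre's criterion \cite[Prop.~II.8.23]{Hart}. Being a cone, $C_e$ is connected, and a connected normal scheme of finite type over $K$ is irreducible. Thus $C_e^\circ$ is an irreducible normal local complete intersection of dimension $\delta_e$. These properties descend along the smooth surjection \eqref{eq:pi}, with the dimension becoming $\delta_e-4=(n-d)e+n-5$. \qed

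\subsection{Deduction of Theorem \ref{t:main}}

Put $r=e-\rho$ and $\ell=\ell(r)$. Lemma \ref{l:free} and Proposition \ref{p:key} give
$$
\dim Z_\rho\leq\dim Y_{e,r}-4\leq n(e+1)-n\ell+de-\rho-5,
$$
which is \eqref{eq:new}.

Now set $n_0=3(d-1)2^{d-1}$, and assume that $n>n_0$, $\rho\geq-1$ and $e\geq 2(\rho+1)$. Then $r\geq\rho+2\geq 1$, so \eqref{eq:new} applies. Write $D=\lfloor r/(d-1)\rfloor$ and $\tau=\lfloor(\rho+1)/2\rfloor\geq 0$. To obtain \eqref{eq:BS} we must check that
\begin{equation}\label{eq:compare}
n\ell-2de+\rho\geq\frac{(n-n_0)(1+D-\tau)}{2^{d-2}}-2(d-1)\tau.
\end{equation}
We have $1+D-\tau\leq 2\ell\leq 2^{d-2}\ell$ and $2\tau\geq\rho$, so the right-hand side is at most $(n-n_0)\ell-(d-1)\rho$. It therefore suffices to prove that $d(2e-\rho)\leq n_0\ell$. Using $\rho\leq r-2$ and \eqref{eq:ell}, we find that
$$
2e-\rho=2r+\rho\leq 3r-2\leq 3(d-1)\ell+3d-8\leq(6d-11)\ell.
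$$
Finally $d(6d-11)\leq n_0$. For $d=3$ this reads $21\leq 24$, and for $d\geq 4$ it follows from $2^{d-1}\geq 2d$. \qed

\begin{remark}
Apart from the condition $d\neq 0$ in $K$, the characteristic entered only in the last paragraph of the proof of Lemma \ref{l:slice}. Thus \eqref{eq:new} holds in every characteristic not dividing $d$, provided that $e-\rho\geq d-1$.
\end{remark}

\subsection{Deduction of Theorem \ref{t:sing}}

We saw in \S\ref{s:irr} that $C_e^\circ$ has dimension $\delta_e$ and is smooth away from $Y_{e,e+1}$. Since $\pi$ is smooth and surjective, the first assertion follows from \eqref{eq:Y}. The second is the case $\rho=-1$ of \eqref{eq:compare}. \qed

\end{document}
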